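\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf On the Number of Diagrams of a Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\maketitle

\section{Introduction}
Let $W$ be a finitely generated Coxeter group.
Each set $S$ of Coxeter generators of $W$ has a {\it diagram},
which records the order of $st$ for all $s,t\in S$.
Different sets of Coxeter generators may have nonisomorphic diagrams.
Let $d(n)$ be the largest number of nonisomorphic diagrams, with at most $n$ vertices,
that belong to a single Coxeter group. In this paper, we prove that
$$\log d(n)=\Big(\frac{3}{22}+o(1)\Big)\,n^2\log n.$$

Brady, McCammond, M\"uhlherr, and Neumann \cite{BMMN} showed how to change a diagram,
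without changing its group, by {\it twisting}.
The number of vertices can be changed by {\it blowing up} and {\it blowing down},
which were analyzed by Mihalik, Ratcliffe, and Tschantz \cite{M-R-T}
and by Mihalik and Ratcliffe \cite{M-R}.
Howlett and M\"uhlherr \cite{H-M} and Marquis and M\"uhlherr \cite{M-M} reduced the
isomorphism problem for Coxeter groups to M\"uhlherr's Twist Conjecture,
and Fioravanti \cite{F} has recently proved this conjecture.
These results tell us when two diagrams have the same group, but not how many diagrams
one group can have.
Santos Rego and Schwer \cite{S-S} assembled all diagrams into a simplicial complex,
the {\it Coxeter galaxy}, in which diagrams span a simplex when their groups are isomorphic.
The part of the galaxy of rank at most $n$ has dimension $d(n)-1$,
and so our theorem solves the problem of how fast this dimension grows.
The only earlier estimates we know of are immediate ones.
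Twisting a tree with distinct odd labels gives $n^{n-3}$ diagrams,
and a twist class has at most $\binom n2!$ diagrams, since twisting permutes the labels.
These leave the logarithm anywhere between the orders $n\log n$ and $n^2\log n$.

We first show that it is enough to count the diagrams in one twist class.
We then construct a large twist class, in which the neighbors of many vertices
can be rearranged independently, like the pieces of a sliding puzzle.
Most of the paper is devoted to showing that no diagram does better.
We determine how many spare vertices such a puzzle needs,
and we use actions on trees and two tools from extremal graph theory
to show that all other ways of changing a diagram are negligible.

\section{Preliminaries}
Let $(W,S)$ be a Coxeter system of finite rank, and let $m(s,t)$ be the order of $st$.
We call the elements of $S$ {\it vertices} and their conjugates {\it reflections}.
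An {\it edge} is a pair of distinct vertices $s,t$ whose {\it label} $m(s,t)$ is finite.
A {\it simplex} is a subset of $S$ in which every pair is an edge.
We say that $s$ and $t$ are {\it joined} if $m(s,t)\geq 3$.
The {\it components} of a subset of $S$ are its connected components for this relation,
and a subset with one component is {\it irreducible}.
For $J\subseteq S$, let $J^\perp$ be the set of vertices outside $J$ that commute with
every element of $J$.
If $\gen J$ is finite, then $J$ is {\it spherical}, and $w_J$ denotes the longest element
of $\gen J$. We name types as in \cite{Bourbaki}.
If $J$ is irreducible and spherical, then conjugation by $w_J$ induces the nontrivial
symmetry of $J$ in types ${\bf A}_r$ with $r\geq2$, ${\bf D}_r$ with $r$ odd, ${\bf E}_6$,
and ${\bf I}_2(m)$ with $m$ odd, and it fixes $J$ pointwise otherwise.

We use the following standard facts. Let $A,B\subseteq S$.
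A reflection in $\gen A$ is conjugate in $\gen A$ to an element of $A$.
Every $x\in W$ can be written as $x=yuz$, with lengths adding, where $y\in\gen A$,
$z\in\gen B$, and $u$ is the shortest element of $\gen A x\gen B$.
If $xBx^{-1}\subseteq\gen A$, then $uBu^{-1}\subseteq A$.

Suppose $S=X\sqcup J\sqcup J^\perp\sqcup Y$, where $J$ is irreducible and spherical
and no edge meets both $X$ and $Y$. Then
$$S^\ast=X\cup J\cup J^\perp\cup w_JYw_J$$
is a set of Coxeter generators, called a {\it twist} of $S$ \cite{BMMN}.
No edge of $S^\ast$ meets both $X$ and $w_JYw_J$, and $S$ is a twist of $S^\ast$.
Sets related by a sequence of twists are {\it twist equivalent}.
A simplex misses $X$ or $Y$, and so twist equivalent sets have the same simplices
up to conjugacy.

\begin{theorem}\label{twist} {\rm (Twist Theorem, Fioravanti \cite{F})}
Let $S$ and $S'$ be sets of Coxeter generators of $W$ such that every vertex and
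every edge of $S$ is conjugate into $S'$.
Then $S$ is twist equivalent to a conjugate of $S'$.
\end{theorem}

\begin{theorem}\label{HM} {\rm (Howlett and M\"uhlherr \cite{H-M}, see also \cite{Mu})}
If $S$ and $S'$ are sets of Coxeter generators of $W$ of maximum rank,
then an automorphism of $W$ maps the reflections of $(W,S')$ onto those of $(W,S)$.
\end{theorem}

A {\it placement} of a subset $Z$ of $W$ in $S$ is a map $Z\to S$ given by conjugation
by an element of $W$.
Suppose $J$ is irreducible and spherical, $Z\subseteq J\cup J^\perp$, and $|J-Z|\leq 1$.
Then conjugation by $w_J$ is a placement of $Z$ in $S$, which we call a {\it move}.
The inverse of a move is a move.

\begin{lemma}\label{moves} {\rm (Deodhar \cite{De}, see also \cite{B-H})}
Every placement in $S$ of a subset of $S$ is a composite of moves.
\end{lemma}

An edge is {\it heavy} if its label is at least 6,
and a simplex is {\it light} if it contains no heavy edge.
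A heavy edge lies in no larger irreducible spherical set,
and so it is conjugate to no other edge by Lemma \ref{moves}.
Hence if $S'$ is twist equivalent to $S$, each heavy edge $E$ of $S$ is conjugate
to a unique edge $E'$ of $S'$, and $E\mapsto E'$ is a bijection between the heavy edges.

\section{Reducing to Twists}
Let $\tau(n)$ be the largest number of nonisomorphic diagrams in a twist class
of rank at most $n$. In this section, we compare $d(n)$ with $\tau(n)$.
The first lemma uses the angle deformations of \cite{M-M},
together with a cycle argument from the proof of Theorem 3.7 of \cite{M-R}.

\begin{lemma}\label{angles}
Let $R$ and $S$ be sets of Coxeter generators of $W$ with the same reflections.
Then there is a reflection preserving automorphism $\alpha$ of $W$ such that every edge
of $\alpha(S)$ whose label is not 5 is conjugate to an edge of $R$.
\end{lemma}
\begin{proof}
Let $E=\{x,y\}$ be an edge of $S$ with label $m$.
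Then $\gen E$ is conjugate to the subgroup generated by an edge of $R$;
see \cite{M-M} or Appendix A of \cite{C-P}.
Hence $E$ is conjugate to an edge of $R$ if and only if the root lines of $x$ and $y$,
in the geometric representation of $(W,R)$, meet at the angle $\pi/m$.
Call $E$ {\it sharp} in this case. It is always sharp when $m=2,3,4,6$.

Suppose $m\geq 7$ and $E$ is not sharp.
Assume that some path of edges from $x$ to $y$ has a nonempty interior
that misses $E\cup E^\perp$. Let $C$ be the vertex set of a shortest such path.
Then $\gen C$ is the reflection group of a compact hyperbolic polygon,
and so all its sets of Coxeter generators are conjugate \cite{C-D}.
As a reflection subgroup of $(W,R)$, it has a set of Coxeter generators in which
the root lines of each edge with label $k$ meet at the angle $\pi/k$ \cite{Dy}.
Therefore $E$ is sharp, which is a contradiction.

Let $Y$ be the set of vertices outside $E\cup E^\perp$ that can be reached from $y$
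by a path of edges that does not return to $E\cup E^\perp$.
We have just seen that no edge connects $x$ to $Y$.
Choose $w\in\gen E$ so that $\{x,wyw^{-1}\}$ generates $\gen E$ and is sharp.
Conjugating $Y\cup\{y\}$ by $w$ and fixing the other vertices defines
an epimorphism of $W$. It is an automorphism, since $W$ is Hopfian,
and it maps every edge other than $E$ to a conjugate of itself.
The result follows by repeating this step.
\end{proof}

\begin{theorem}\label{reduction} {\rm (Reduction Theorem)}
We have $\tau(n)\leq d(n)\leq 2^{O(n^2)}\tau(n)$.
\end{theorem}
\begin{proof}
The first inequality is clear.
Call a vertex {\it right-angled} if all its edges have label 2.
A blow-up replaces a vertex $a$, in a suitable subset $B$ of type ${\bf B}_{2q+1}$
or ${\bf I}_2(4q+2)$, by the two vertices $aba$ and $w_B$,
where $b$ is the vertex of $B$ joined to $a$.
The vertex $w_B$ is right-angled, and the number of vertices that are not right-angled
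is unchanged. The old diagram is determined by the new diagram and its vertices
$b$, $aba$, $w_B$. By Theorem 5.5 of \cite{M-R} and its proof, any set of at most $n$
Coxeter generators of $W$ reaches the maximum rank after at most $n$ blow-ups.
Thus, up to a factor $2^{O(n\log n)}$, it suffices to count the diagrams of sets $S$
of maximum rank $N\leq 2n$ with at most $n$ vertices that are not right-angled.

Fix one such set $R$. By Theorem \ref{HM} and Lemma \ref{angles}, we may assume
that $S$ has the same reflections as $R$ and that its edges with labels other than 5
are sharp. A dihedral group of order 10 has two conjugacy classes of generating pairs
of reflections. Hence the conjugacy classes of the edges of $S$ are determined
once we know which edges of $R$ are conjugate to edges of $S$.
By Theorem \ref{twist}, the sets $S$ lie in at most $2^{N^2}$ twist classes
up to conjugacy.

Deleting the right-angled vertices turns a twist with $|J|\geq2$ into a twist,
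and a twist with $|J|=1$ does not change the diagram.
Therefore each class has at most $\tau(n)$ diagrams after this deletion.
There are at most $2^{N^2}$ ways to restore the deleted vertices.
\end{proof}

\section{Constructing Diagrams}
In this section, we prove the lower bound.
The construction is a variant of pebble motion on a tree; compare \cite{K-M-S}.

\begin{theorem}\label{lower} {\rm (Construction Theorem)}
We have $\log\tau(n)\geq\frac3{22}n^2\log n-O(n^2)$.
\end{theorem}
\begin{proof}
Let $k\geq 2$. We begin with a simplex whose labels are 2 and 3,
and we list its joined pairs.
It has a vertex $h$, and $k$ paths $s_{i1},\ldots,s_{i6}$ with each $s_{i4}$ joined to $h$.
It has two more paths, called {\it sidings}, each with seven vertices and with its first
vertex joined to $h$. Finally, it has vertices $y_1,\ldots,y_{3k}$ joined to nothing. Let
$$L=\{s_{i1},s_{i3},s_{i6}:i\leq k\}\cup\{y_j:j\leq 3k\},\qquad
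L^+=L\cup\{s_{i2},s_{i5}:i\leq k\}.$$
Add vertices $q_1,\ldots,q_{3k}$. The edges from $q_j$ to $y_j$ and $s_{11}$ have label 3,
its edges to the rest of $L$ have label 2, and its edges to $L^+-L$ are heavy,
with distinct labels.
Add vertices $p_1,\ldots,p_{10k}$, each having heavy edges, with distinct labels,
to all the elements of $L$. There are no other edges. The rank is $22k+15$.

Let $Z$ be a subset of the original simplex.
Suppose a component of $Z$ is a path that extends to a longer path $J$ by one vertex,
and this vertex is joined to no other component.
Then the move $w_J$ slides the component one step forward.

We can unload the $i$th path of $L^+$ into an empty siding as follows.
The move along the whole path sends the components at positions $1,2,3$ and $5,6$
to positions $4,5,6$ and $1,2$.
Slide the first of these through $h$ to positions $5,6,7$ of the siding,
and then slide the second to positions $2,3$ of the siding.
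Similarly, we unload the $i$th path of $L$ by sliding $s_{i3},s_{i6},s_{i1}$,
in this order, to positions $7,5,3$ of the siding.
In both cases $h$ and the first vertex of the siding are vacant after each component
has been unloaded.

Unload the first $r$ components of path $i$ into the first siding,
and those of path $j$ into the second.
Now run the procedure backwards, from the first siding to path $j$
and from the second siding to path $i$.
This exchanges the first $r$ components of the two paths and fixes everything else.
Therefore composites of moves of $L^+$ permute the vertices $s_{i2}$ and the vertices
$s_{i5}$ independently, in $(k!)^2$ ways.
Likewise, composites of moves of $L$ induce $(k!)^3$ permutations of the vertices
$s_{i1},s_{i3},s_{i6}$.
The move of $L$ along $\{s_{11},q_j,y_j\}$ transposes $s_{11}$ and $y_j$,
and so we obtain at least $(k!)^3(3k)!$ permutations of $L$.

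Let $v$ be one of the added vertices, and let $Z$ be the set of other ends of its edges.
For each move $w_J$ of $Z$ described above, there is a twist with $Y=\{v\}$.
It reattaches the edges of $v$ according to the move and changes nothing else.
We reattach each $p_l$ independently, and afterwards each $q_j$. This gives at least
$$\big((k!)^3(3k)!\big)^{10k}\,(k!)^{6k}=\exp\big(66k^2\log k-O(k^2)\big)$$
diagrams on a fixed vertex set.
Take $k=\lfloor (n-15)/22\rfloor$.
An isomorphism class contains at most $n!$ of these diagrams, and $66/22^2=3/22$.
\end{proof}

\section{Moving Simplices}
From now on, $(W,S)$ has rank $n$.
In this section, we bound the number of components of a simplex that can be moved far.

For a simplex $Z$, let $V_S(Z)$ be the union of the conjugates $Z_1$ of $Z$ contained in $S$
and of the irreducible spherical sets $J\subseteq S$ such that $J\cup J^\perp$
contains some $Z_1$.

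\begin{lemma}\label{room}
If $S'$ is twist equivalent to $S$, then $|V_{S'}(Z)|=|V_S(Z)|$.
\end{lemma}
\begin{proof}
The set $V_S(Z)$ is the union of the simplices that contain a conjugate of $Z$
whose complement is empty or lies in one spherical component of the simplex.
This property of simplices is invariant under conjugation.
Consider one twist, given by $X,J,Y$.
Each move of a simplex takes place inside a simplex.
If no conjugate of $Z$ lies in $J\cup J^\perp$, then by Lemma \ref{moves}
either all conjugates of $Z$ in $S$ meet $X$ or all meet $Y$.
Hence $V_{S^\ast}(Z)$ is $V_S(Z)$ or its conjugate by $w_J$.
Otherwise both sets contain $J$, they agree on $X\cup J^\perp$,
and their remaining parts correspond under $w_J$.
\end{proof}

Fix an integer $M\geq 6$. Call a subset of $Z$ {\it invariant} if every placement of $Z$
in $S$ maps it onto itself. Distinct minimal nonempty invariant subsets are disjoint.
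A vertex of $Z$ is {\it trapped} if it lies in an invariant subset with at most $M$ elements.
A component of $Z$ is {\it loose} if it has a vertex that is not trapped.
Let $\nu(Z)$ be the number of loose components.
These notions are preserved by placements.
A vertex that is trapped in a subset of $Z$ is trapped in $Z$.

Give a component {\it weight} 2 if it has type ${\bf D}_5$, and weight 1 otherwise.

\begin{lemma}\label{charge}
Let $Z$ be a simplex. Then there is a set of components of $Z$, called active,
which contains all loose components and whose members have type ${\bf A}_r$ or ${\bf D}_5$.
All but at most $6n/M$ active components can each be charged to a vertex of $V_S(Z)-Z$
joined to it, so that for every vertex $h$ that receives a charge,
\begin{enumerate}
\item at most one component charged to $h$ is a single vertex,
\item the total weight charged to $h$, plus the number of vertices of inactive components
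that are joined to $h$, is at most 2.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a sequence of moves, starting at $Z$, that passes through every placement of $Z$.
Consider a move $w_J$ in which $J$ has a vertex $h$ outside the current set.
Call $h$ the {\it hub} and the components of $J-\{h\}$ the {\it arms}.
There are at most three arms, and each has exactly one vertex joined to $h$.
Call the move a {\it shift} if $w_J$ does not centralize $h$,
and a {\it swap} if it centralizes $h$ and exchanges two arms.
All other moves map each component to itself.
The list of types in \S 2 shows the following.
A shift has at most two arms. The arms of a shift or swap have type ${\bf A}_r$,
except that a shift may have a single arm of type ${\bf D}_5$.
If two arms of a shift or swap are single vertices, then it is a swap that exchanges them,
and no third arm is a single vertex.

Call a component of $Z$, regarded as a fixed subset of $S$, {\it intact} as long as it
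has not been an arm of a shift. An intact component is a component of the current set.
We build a forest whose nodes are the components of $Z$ and one more node $\ast$,
which stands for every arm that is not intact.
Go through the moves in order. For a swap, connect the two exchanged arms.
For a shift, connect each arm to $\ast$. Mark each new connection with the hub,
and omit it if its ends are already in the same tree.

Call a component {\it active} if its tree contains $\ast$ or has more than $M/6$ nodes.
Such a component has type ${\bf A}_r$ or ${\bf D}_5$.
The components in any other tree are permuted among themselves by every move.
A spherical component has at most six symmetries,
and a nonspherical component is fixed pointwise.
Hence all vertices of inactive components are trapped.
Choose a root in each tree, taking $\ast$ when possible.
Charge each active component that is not a root to the mark of the connection
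leading from it toward the root. At most $6n/M$ active components are roots.

Suppose $h$ receives a charge, and consider the first shift or swap with hub $h$.
Let $\cal Q$ be the set of its intact active arms.
Every component charged to $h$ is in $\cal Q$.
Every inactive component joined to $h$ is also an arm of this move;
let $i$ be their number.
Now (2) is clear unless $|{\cal Q}|+i=3$.
In this case, no connection marked $h$ reaches $\ast$ until some $Q\in\cal Q$ has been
shifted by another hub, and after that $Q$ is in the tree of $\ast$.
Hence the connections marked $h$ cannot contain a path from $Q$ to $\ast$,
and so they do not span ${\cal Q}\cup\{\ast\}$.
Therefore at most $|{\cal Q}|-1=2-i$ components are charged to $h$. This proves (2).

Suppose two members of $\cal Q$ are single vertices.
The first move exchanges them, and so does every shift or swap with hub $h$
while both are intact. Afterwards both are in the tree of $\ast$,
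and a move with hub $h$ can connect them only to $\ast$.
Hence at most one connection marked $h$ meets them. This proves (1).
\end{proof}

\begin{theorem}\label{moving} {\rm (Moving Theorem)}
Let $Z\subseteq Z^+$ be simplices, and let $\nu^+$ be the number of loose components
of $Z^+$ that are not contained in $Z$. Then
\begin{enumerate}
\item $2\nu(Z)\leq |V_S(Z)|+6n/M$,
\item $\nu(Z)+\nu^+\leq 2\big(|V_S(Z)|-|Z|\big)+18n/M$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{charge}(1), at most $|V_S(Z)|-|Z|+6n/M$ loose components of $Z$
are single vertices. The others have at least two vertices, and so (1) holds.

Apply Lemma \ref{charge} to both $Z$ and $Z^+$.
Let $Q$ be an active component of $Z^+$, and let $k=|Q-Z|$.
Then $Q\subseteq V_S(Z)$.
The number of components of $Z$ in $Q$ is at most $k$ plus the weight of $Q$,
and $Q$ contributes to $\nu^+$ only if $k\geq1$.
Hence the contribution of $Q$ to $\nu(Z)+\nu^+$ is at most $2k$ plus the weight of $Q$.
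Assign 2 units of this to each vertex of $Q-Z$, and assign the weight of $Q$ to the vertex
to which $Q$ is charged. That vertex is a hub for $Z^+$, and so it lies in $V_S(Z)-Z^+$.

Each remaining loose component of $Z$ lies in an inactive component of $Z^+$.
Assign it to the vertex $h$ to which it is charged for $Z$.
As $h$ is joined to it, $h$ is not in an active component of $Z^+$.
If $h$ also receives a charge for $Z^+$, then it is assigned at most 2 units in all,
by Lemma \ref{charge}(2) for $Z^+$.
Otherwise the same is true by Lemma \ref{charge}(2) for $Z$.
At most $18n/M$ units are left unassigned, and so (2) holds.
\end{proof}

\section{Separating Simplices}
In this section, we show that simplices that lie in a set with few infinite labels
can seldom be pulled apart at a common vertex.
As in Mihalik and Tschantz \cite{M-T}, we sort vertices by the location of their
fixed points in a tree.

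A twist of a set $S_1=X\sqcup J\sqcup J^\perp\sqcup Y$ gives a splitting of $W$
over $\gen{J\cup J^\perp}$ with factors $W_1=\gen{S_1-Y}$ and $W_2=\gen{S_1-X}$.
Let $\cal T$ be its Bass--Serre tree, with base edge $e_0$.
For an edge $e=ge_0$, let $P_e=g\gen Jg^{-1}$.
This is a direct factor of the stabilizer of $e$.
A {\it cut} is an edge of such a tree, for any twist of any set $S_1$
that is twist equivalent to $S$.

In this section, a conjugate of a simplex of $S$ is also called a simplex.
Every simplex fixes a vertex of $\cal T$.
A cut $e$ {\it separates} two simplices if their fixed vertices lie on opposite sides of $e$.
This happens if and only if $e$ separates an element $b$ of the first
from an element $b'$ of the second, and then $bb'$ has infinite order.

Let $Z,Z'$ be simplices that contain an irreducible spherical simplex $K$.
We say that they are {\it tied along $K$ in $S_1$} if, after a simultaneous conjugation,
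$K\subseteq S_1$ and each of $Z,Z'$ is conjugate to a subset of $S_1$ by an element
of $G=\gen{K\cup K^\perp}$.
As $G$ is generated by $G\cap W_1$ and $G\cap W_2$, the edges $Ge_0$ form a subtree
of $\cal T$. Each of $Z,Z'$ fixes a vertex of this subtree.

\begin{lemma}\label{tie}
Suppose $Z$ and $Z'$ are tied along $K$ in one set twist equivalent to $S$,
and no cut $e$ with $\gen K\subsetneq P_e$ separates them.
Then they are tied along $K$ in every set twist equivalent to $S$.
\end{lemma}
\begin{proof}
It suffices to pass from $S_1$ to a twist $S_1^\ast$.
The roles of $X$ and $Y$ are exchanged by conjugating $S_1^\ast$ by $w_J$.
A $G$-conjugate of $Z$ or $Z'$ that lies in $S_1$ contains $K$,
since $G$ normalizes $\gen K$.

If $K$ meets $X$, then these conjugates and $K\cup K^\perp$ lie in $S_1-Y$,
which is contained in $S_1^\ast$. The case in which $K$ meets $Y$ is symmetric.
If $K\subseteq J^\perp$ or $K=J$, then $w_J\in G$, and $G$ is the same for $S_1$
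and $S_1^\ast$. Each simplex in $S_1$, or its conjugate by $w_J$, lies in $S_1^\ast$,
and we are done.

Suppose $K\subsetneq J$. Every edge $e$ of $Ge_0$ has $\gen K\subsetneq P_e$.
Hence $Z$ and $Z'$ fix a common vertex of $Ge_0=\gen{K^\perp}e_0$.
By conjugating by an element of $\gen{K^\perp}$, and by symmetry,
we may assume $Z\cup Z'\subseteq W_1$.
Write $Z=xZ_1x^{-1}$ with $x\in G$ and $Z_1\subseteq S_1$.
Write $x=yuz$ as in \S 2, with $y\in W_1$ and $z\in\gen{Z_1}$.
Then $uZ_1u^{-1}\subseteq S_1-Y$. As lengths add, $y,u,z\in G$.
Therefore $Z$ is conjugate to $uZ_1u^{-1}$ by the element $yuzu^{-1}$ of $G\cap W_1$.
The same argument applies to $Z'$.
The group $G\cap W_1$ is generated by $K\cup(K^\perp-Y)$,
and so $Z$ and $Z'$ are tied along $K$ in $S_1^\ast$.
\end{proof}

Let $a\in S$. A {\it cut at $a$} is a cut $e$ with $\gen a\subsetneq P_e$.

\begin{lemma}\label{cover}
Let $U\subseteq S$. Among the cuts at $a$ that separate two elements of $U$,
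let $e_1$ be one with $|P_{e_1}|$ as large as possible.
If a cut $e_2$ at $a$ separates $b,b'\in U$, then $b$ and $b'$ do not both fix $e_1$.
\end{lemma}
\begin{proof}
Assume that they do, and let $P=P_{e_1}$. Then $b$ and $b'$ normalize $P$.
The fixed set of the finite group $P$ in the tree of $e_2$ is a nonempty subtree
invariant under $b$ and $b'$, and so it contains $e_2$.
Each reflection that fixes $e_2$ lies in $P_{e_2}$ or in the complementary factor
of the stabilizer. As $P$ is irreducible and contains $a$, we have $P\subseteq P_{e_2}$.
Hence $P=P_{e_2}$ by maximality.

Let $S_i$ be the generating set that defines $e_i$, and let $K$ be the conjugate
of the twisting set $J$ of $S_1$ that generates $P$ and corresponds to $e_1$.
The reflections $b,b'$ do not fix $e_2$, and so they lie in the factor of the stabilizer
of $e_1$ complementary to $P$.
Hence $K\cup\{b\}$ and $K\cup\{b'\}$ are simplices tied along $K$ in $S_1$.
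By maximality, no cut $e$ with $P\subsetneq P_e$ separates them.
Therefore they are tied along $K$ in $S_2$ by Lemma \ref{tie}.
After conjugating, we have $K\subseteq S_2$ and $b,b'\in G=\gen{K\cup K^\perp}$,
and so $e_2$ lies in $Ge_0$.
As $P_{e_2}=\gen K$ is normal in $G$, we have $P_{e_0}=\gen K$.
Thus $G$ is the stabilizer of $e_0=e_2$, which is a contradiction.
\end{proof}

\begin{theorem}\label{separation} {\rm (Separation Theorem)}
Let $C\subseteq S$, and suppose that for each $s\in C$ there are at most $D$ elements
$t\in C$ with $m(s,t)=\infty$.
Let $\cal F$ be a family of simplices in $C$ that contain $a$.
Then $\cal F$ has a subfamily of at most $4D+1$ representatives, and each $Z\in\cal F$
can be assigned a representative $Z'$, so that for every $S'$ twist equivalent to $S$
there are placements of $Z$ and $Z'$ in $S'$ that agree at $a$.
\end{theorem}
\begin{proof}
Take as representatives a maximal subfamily $\cal R$ any two members of which
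are separated by a cut at $a$.
Assign to $Z$ a representative from which it is not so separated.
The required placements exist by Lemma \ref{tie} with $K=\{a\}$.
It remains to bound $|\cal R|$.

Let $\cal S$ be a nonempty subfamily of $\cal R$ with union $U$.
Call $H$ a {\it cover} of $\cal S$ if $H$ meets every member of $\cal S$
and every pair of elements of $U$ that is separated by a cut at $a$.
We claim that $|{\cal S}|\leq 2|H|-1$, and we argue by induction on $|\cal S|$.
Suppose $|{\cal S}|\geq2$, and choose $e_1$ as in Lemma \ref{cover}.
The elements of $U$ that do not fix $e_1$ form two nonempty sets $U_1,U_2$,
one for each side of $e_1$.
Let ${\cal S}_i$ consist of the members that meet $U_i$.
These subfamilies are disjoint and nonempty.
At most one member lies in neither, by Lemma \ref{cover}.
Now $e_1$ separates every element of $U_1$ from every element of $U_2$,
and so we may assume $U_1\subseteq H$.
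Then $U_1$ is a cover of ${\cal S}_1$ by Lemma \ref{cover},
and $H-U_1$ is a cover of ${\cal S}_2$. Hence
$$|{\cal S}|\leq(2|U_1|-1)+(2|H-U_1|-1)+1=2|H|-1.$$

If $|{\cal R}|\geq 2$, form $U_1$ and $U_2$ for ${\cal S}=\cal R$.
Each has at most $D$ elements, and $U_1\cup U_2$ is a cover of ${\cal S}_1\cup{\cal S}_2$.
Therefore $|{\cal R}|\leq 4D$.
\end{proof}

\section{Anchoring Edges}
In this section, we arrange nearly all heavy edges that can move independently
into simplices. All asymptotic statements are uniform over Coxeter systems of rank $n$.

Distinct heavy edges $\{a,t\}$ and $\{a,t'\}$ are {\it linked at $a$} if either
$m(t,t')<\infty$, or there is a vertex $b$ with $m(a,b)=\infty$
and $m(t,b),m(t',b)<\infty$.

\begin{lemma}\label{link}
If $E_1$ and $E_2$ are linked, then $E_1'$ and $E_2'$ share a vertex
in every set $S'$ twist equivalent to $S$.
\end{lemma}
\begin{proof}
If $m(t,t')<\infty$, the two edges lie in a simplex.
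Otherwise $a,t,b,t'$ is a chord-free 4-cycle.
It suffices to show that after a twist there is a chord-free 4-cycle whose edges
are conjugate, in order, to those of a given one.
This is clear if the cycle misses $X$ or $Y$.
Otherwise it has opposite vertices $x\in X$ and $y\in Y$.
The other two vertices lie in $J\cup J^\perp$ and do not form an edge,
and so both lie in $J^\perp$. We then replace $y$ by $w_Jyw_J$.
\end{proof}

An {\it end} is a pair $(E,a)$ with $E$ a heavy edge and $a\in E$.
An edge {\it anchors} this end if it is linked to $E$ at $a$.
There are fewer than $n^2$ ends.
Let $\kappa=\kappa(n)$ tend to infinity sufficiently slowly.
Choose heavy edges one at a time, as long as some edge anchors at least $\kappa^{-1/4}n$
new ends. This gives a set ${\cal A}_0$ with $|{\cal A}_0|\leq\kappa^{1/4}n$.
Continue as long as some edge anchors at least $\kappa$ new ends.
This gives a set ${\cal A}\supseteq{\cal A}_0$ with $|{\cal A}|\leq n^2/\kappa$.
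Call an end {\it free} if no edge of $\cal A$ anchors it.
Every heavy edge anchors fewer than $\kappa$ free ends. For $t\in S$, define
$$F_t=\{a\in S:(\{a,t\},a)\ \hbox{is a free end}\}.$$

Number the vertices of each set $S'$ twist equivalent to $S$ from $1$ to $n$,
in any way, so that each $E'$ is a pair of numbers.

\begin{lemma}\label{anchored}
As $S'$ varies, there are at most $n^{o(n^2)}$ possibilities for the restriction of
$E\mapsto E'$ to the heavy edges that have no free end.
\end{lemma}
\begin{proof}
Consider the graph of heavy edges with neither end anchored by ${\cal A}_0$.
Each of its 4-cycles $a,t,a',t'$ contains two linked edges.
They are linked at $t$ if $m(a,a')<\infty$, and at $a$ otherwise.
Hence the graph has at most $\kappa^{-1/4}n^4$ cycles of length 4,
and so it has $o(n^2)$ edges by the Cauchy--Schwarz inequality.
Record $E'$ for these edges and for the edges of $\cal A$.

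For each remaining edge $E$ with no free end, fix anchors $E_0\in{\cal A}_0$
and $E_1\in\cal A$ at its two ends. By Lemma \ref{link}, $E'$ meets $E_0'$ and $E_1'$.
If it meets them in different vertices, there are at most four possibilities for $E'$.
Otherwise the three edges share a vertex $p$, and we call $E$ {\it singular}.

At most $2\kappa^{-1/4}n$ vertices $p$ lie in more than $\kappa^{1/2}$ images of edges
of ${\cal A}_0$. These vertices account for $o(n^2)$ singular edges.
Any other singular edge is determined by $E_1$, the vertex $p$ of $E_1'$,
one of at most $\kappa^{1/2}$ edges $E_0$, and a vertex from each of $E_0$ and $E_1$.
There are at most $8\kappa^{1/2}|{\cal A}|=o(n^2)$ such edges.
We record the set of singular edges and their images.
\end{proof}

The next proof uses the triangle removal lemma \cite{R-S},
which says that a graph on $O(n)$ vertices with $o(n^3)$ triangles
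has a set of $o(n^2)$ edges that meets every triangle.
It also uses the weak regularity lemma \cite{F-K}, in the following form.
Given $\eta>0$ and a graph on $n$ vertices with adjacency matrix $A$,
any partition of the vertices can be refined, splitting each part into a number of parts
bounded in terms of $\eta$, so that
$|f^{\top}Af-\bar f^{\,\top}A\bar f|\leq\eta n^2$ for every indicator function $f$.
Here $\bar f$ is obtained by averaging $f$ over each part.
We iterate this lemma in the manner of \cite{AFKS}.

\begin{lemma}\label{clean} {\rm (Cleaning Lemma)}
There is a function $\delta=\delta(n)\geq 1/n$, tending to 0, with the following property.
Let $I\subseteq S$. For each $t\in I$, let $T_t\subseteq S-\{t\}$ be such that
$T_t\cup\{t\}$ is a light simplex.
Then, after discarding at most $\delta n$ elements of $I$, there are light simplices
$Z_t\subseteq F_t\cup T_t$ and sets $C_1,\ldots,C_k\subseteq S$, with $k\leq\delta n$,
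such that
\begin{enumerate}
\item each $Z_t$ omits at most $\delta n$ elements of $F_t\cup T_t$ and lies in some $C_i$,
\item each $C_i$ satisfies the hypothesis of Theorem \ref{separation} with $D=\delta n/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $a,b$ {\it bad} if $6\leq m(a,b)\leq\infty$.
For a bad pair, at most $\kappa$ vertices $t\neq b$ have $a\in F_t$ and $m(t,b)<\infty$.
Indeed, the edges $\{a,t\}$ are linked at $a$ to each other if $m(a,b)=\infty$,
and to $\{a,b\}$ otherwise.

For each $t$, choose a maximal family of disjoint bad pairs in $F_t\cup T_t$.
Write each of them as $(a,b)$ with $a\in F_t$.
Form the graph, on three copies of $S$, that is the union of the triangles $(t,a,b)$.
Each of its edges $(a,b)$ lies in at most $\kappa$ triangles,
and so it has at most $\kappa n^2$ triangles.
Every edge lies in at most $\kappa$ of the chosen triangles.
As $\kappa$ grows slowly, the removal lemma implies that only $o(n^2)$ pairs were chosen.
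Deleting their vertices from the sets $F_t\cup T_t$ leaves light simplices $Y_t$.

Now consider the graph on $S$ formed by the pairs with $m=\infty$.
The indicator function $f_t$ of $Y_t$ satisfies $f_t^\top Af_t=0$.
Fix $0<\gamma<1$. Let ${\cal P}_0$ be the trivial partition.
Given ${\cal P}_j$, put $k_j=\lceil1/\gamma\rceil^{|{\cal P}_j|}$, and let ${\cal P}_{j+1}$
be the refinement provided by weak regularity with $\eta=\gamma^4/k_j$.
Let $f_t^j$ be the average of $f_t$ over the parts of ${\cal P}_j$.
The sums $\sum_t\|f_t^j\|_2^2$ increase with $j$ and are at most $n^2$.
Hence for some $j\leq\gamma^{-4}$,
$$\sum_t\|f_t^{j+1}-f_t^j\|_2^2\leq\gamma^4n^2.$$
After discarding at most $\gamma^2n$ indices $t$, we have
$\|f_t^{j+1}-f_t^j\|_1\leq\gamma n$.
Divide the remaining indices into at most $k_j$ classes,
in each of which the functions $f_t^j$ differ pointwise by at most $\gamma$.

Choose an index $r$ in a class, and let $C=\{s:f_r^{j+1}(s)\geq\gamma\}$.
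As $C$ is a union of parts of ${\cal P}_{j+1}$, every $t$ in the class satisfies
$$|Y_t-C|=\sum_{s\notin C}f_t^{j+1}(s)\leq\gamma n+\|f_t^{j+1}-f_r^{j+1}\|_1\leq4\gamma n.$$
The degrees in the subgraph on $C$ have sum at most $\gamma^{-2}\eta n^2$.
Delete from $C$ the vertices of degree more than $\gamma n/k_j$;
there are at most $\gamma n$ of them. Put $Z_t=Y_t\cap C$.
The number $k_j$ is bounded in terms of $\gamma$.
The lemma follows by letting $\gamma$ tend to 0 slowly, and by discarding
the $o(n)$ indices for which $Y_t$ omits too many vertices.
\end{proof}

\section{The Number of Diagrams of a Coxeter Group}
In this section, we combine our estimates.

\begin{theorem} {\rm (Diagram Counting Theorem)}
Both $\log d(n)$ and $\log\tau(n)$ are equal to $\big(\frac3{22}+o(1)\big)n^2\log n$.
\end{theorem}
\begin{proof}
By Theorems \ref{reduction} and \ref{lower}, it suffices to prove the upper bound for
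the diagrams of the sets $S'$ that are twist equivalent to a given set $S$ of rank $n$.
Take $M=6+\lceil\log n\rceil$.
Given $S'$ and a simplex $Z\subseteq S$, we define its trapped vertices and loose components
by placing $Z$ in $S'$. The choice of placement does not matter.
Write $V(Z)=V_S(Z)$. By Lemma \ref{room}, we may use $|V(Z)|$
when we apply Theorem \ref{moving} in $S'$.

We apply the Cleaning Lemma in three rounds, making all choices by a fixed rule.
In round $j$, the {\it cost} of a retained vertex $t$ is the number of loose components
of $Z_t$ that meet $F_t$.
Let $\mu_j$ be the largest cost, and let $B_j$ be a simplex $Z_t$ that attains it.
If no vertex is retained, put $\mu_j=0$ and $B_j=B_{j-1}$, where $B_0=\emptyset$.

In round 1, take $I=S$ and $T_t=\emptyset$.
In rounds $j=2,3$, take $I=V(B_{j-1})$.
A vertex $t\in I$ forms a simplex with some conjugate of $B_{j-1}$ in $S$,
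and at most one edge of this simplex is heavy.
Deleting at most one vertex from that conjugate gives an admissible set $T_t$.
Between rounds 2 and 3, we shrink $B_2$ as follows.
As long as the deletion of at most $2\delta n$ vertices from $B_2$ increases $|V(B_2)|$
by more than $\sqrt\delta\,n$, we make such a deletion.
At most $2\sqrt\delta\,n$ vertices are deleted in all.

The sets $F_t$ and $T_t$ are disjoint. Hence, up to errors $o(n)$,
$$|B_1|\geq\mu_1,\qquad |B_2|\geq\mu_1+\mu_2,\qquad |B_3|\geq\mu_1+\mu_2+\mu_3.$$
We claim that, up to errors $o(n)$, we also have
$$|V(B_1)|\geq2\mu_1,\qquad |V(B_2)|\geq\mu_1+\mu_2+\tfrac12(\mu_2+\mu_3).$$
The first inequality is Theorem \ref{moving}(1).
For the second, let $Z=B_3\cap T_t$, where $B_3=Z_t$ in round 3;
let $Z=B_2$ if that round retains no vertex.
Then $Z$ is conjugate to a subset of $B_2$ that omits at most $2\delta n$ vertices,
and so $|V(Z)|\leq|V(B_2)|+o(n)$.
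A loose component remains loose when vertices of other components are deleted,
and so $\nu(Z)\geq\mu_2-o(n)$.
A component of $B_3$ that meets $F_t$ is not contained in $Z$.
The claim now follows from Theorem \ref{moving}(2) with $Z^+=B_3$.

Call a vertex {\it exceptional} if it lies in $B_3$ or is discarded in some round.
For each $a$, the edges $\{a,t\}$ with $t\in B_3$ and $a\in F_t$ are linked
to each other at $a$, and so there are at most $\kappa$ of them.
Therefore the sets $F_t$ with $t$ exceptional have total size $o(n^2)$.
Assign every other vertex $t$ to a round in which its cost is least,
and let $Z_t$ now denote its simplex in that round. Let $c$ be the sum of these costs.

Replace $\mu_2$ by $\min(\mu_1,\mu_2)$, and then $\mu_3$ by $\min(\mu_2,\mu_3)$.
The displayed inequalities remain true.
Every vertex contributes at most $\mu_1$ to $c$.
It contributes at most $\mu_2$ if it is in $V(B_1)$, at most $\mu_3$ if it is in $V(B_2)$,
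and nothing if it is in $B_3$. Hence, up to errors $o(n^2)$,
\begin{eqnarray*}
c&\leq&\mu_1n-(\mu_1-\mu_2)|V(B_1)|-(\mu_2-\mu_3)|V(B_2)|-\mu_3|B_3|\\
&\leq&\mu_1n-2\mu_1^2+\mu_1\mu_2-\tfrac32\mu_2^2-\tfrac12\mu_3^2\\
&\leq&\mu_1n-\tfrac{11}6\mu_1^2\ \ \leq\ \ \tfrac3{22}n^2.
\end{eqnarray*}

We now list data that determine the numbered diagram of $S'$.
First record the diagram with each heavy label replaced by the word ``odd'' or ``even.''
There are at most $7^{n^2}$ possibilities.
This determines all moves in $S'$, and therefore all invariant subsets of its simplices.
It remains to determine the map $E\mapsto E'$.

Record the vertices that define $B_1$ and $B_2$, the exceptional vertices,
and the round of each other vertex. This determines the simplices $Z_t$ and the sets $C_i$.
For each nonexceptional $t$, choose a placement $g_t$ of the simplex $Z_t\cup\{t\}$ in $S'$.
Record $g_t(t)$, the set $g_t(Z_t)$, and the set of trapped vertices of $Z_t$.
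These data have $2^{O(n^2)}$ possible values.

Lemma \ref{anchored} accounts for the edges with no free end.
Every other heavy edge has the form $E=\{a,t\}$ with $a\in F_t$.
For only $o(n^2)$ such edges is $t$ exceptional or $a\notin Z_t$,
and we record their images. For the rest, $E'=\{g_t(a),g_t(t)\}$,
and so we must determine $g_t(a)$.

Record $g_t$ on each loose component of $Z_t$ that meets $F_t$.
Such a component has at most two symmetries and is mapped onto a component of $g_t(Z_t)$.
Hence there are at most $(2n)^c$ possibilities.

Finally, suppose $a$ is trapped in $Z_t$.
For each round, each of its sets $C_i$, and each vertex $a$, apply the Separation Theorem
to the simplices $Z_t\subseteq C_i$ of that round in which $a$ is trapped.
Record $g_r(a)$ for each representative $Z_r$.
A round has at most $nk(4\delta n/k+1)=o(n^2)$ such records.
If $Z_r$ is the representative of $Z_t$, then some placements of $Z_r$ and $Z_t$
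map $a$ to the same vertex $v$ of $S'$.
Now $v$ lies in the minimal invariant subset of $g_r(Z_r)$ that contains $g_r(a)$,
and $g_t(a)$ lies in the minimal invariant subset of $g_t(Z_t)$ that contains $v$.
Both subsets have at most $M$ elements.
Thus there are at most $M^2$ possibilities for $g_t(a)$, and at most $M^{2n^2}$ in all.

Multiplying these estimates shows that the number of diagrams is at most
$n^{(3/22+o(1))n^2}$.
\end{proof}

Twists also preserve the Artin group of a diagram \cite{BMMN}.
For example, the diagrams of the Construction Theorem all have the same Artin group,
and so a single Artin group can have $n^{(3/22-o(1))n^2}$ nonisomorphic diagrams
with at most $n$ vertices.

\end{document}
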